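\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathcal{H}^n}
\newcommand{\N}{\mathcal{N}}
\newcommand{\mubar}{\bar\mu}
\newcommand{\rhobar}{\bar\rho}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\DeclareMathOperator{\MK}{MK}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Id}{Id}

\begin{document}
\title[Optimal transport on convex boundaries with corners]{Existence and regularity of optimal transport maps on convex boundaries with corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study optimal transport with the ambient quadratic cost on the boundary of a convex body $\Omega\subset\R^{n+1}$, without assuming that the boundary is differentiable. Suppose any two outward normals at the same boundary point have positive inner product. We prove that for measures with densities bounded away from zero and infinity and with small $2$-Monge-Kantorovich distance, the optimal plan is unique and is induced by a homeomorphism which, together with its inverse, is H\"older continuous and of class $W^{1,p}$ for some $p>1$. Previously, existence and continuity were known for $C^1$ boundaries and H\"older continuity for $C^{1,\alpha}$ boundaries. The angle condition is sharp: Monge solutions fail to exist on every convex body having two normals at one point with negative inner product, and for polytopes the condition is both necessary and sufficient. The existence result also holds on every compact, connected $C^1$ submanifold, with no convexity.
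\end{abstract}
\maketitle

\section{Introduction}
Let $\mu$ and $\mubar$ be Borel probability measures on a compact set $M\subset\R^d$, and let
\[
c(X,Y):=\frac{|X-Y|^2}{2}.
\]
A \emph{Monge solution} is a minimizer of $\int c(X,T(X))\,d\mu$ among Borel maps with $T_\sharp\mu=\mubar$. A \emph{Kantorovich solution} is a minimizer in
\[
\MK_2(\mu,\mubar)^2:=\min_{\gamma\in\Pi(\mu,\mubar)}\int_{M\times M}c\,d\gamma,
\]
where $\Pi(\mu,\mubar)$ is the set of measures with marginals $\mu$ and $\mubar$. If $\mu$ has no atoms the two problems have the same infimum \cite{Pr}, so Monge solutions correspond to Kantorovich solutions of the form $(\Id\times T)_\sharp\mu$.

When $M$ is the boundary of a convex body $\Omega\subset\R^{n+1}$, the cost is not twisted, and Gangbo and McCann \cite{GM} showed that the Kantorovich solution can split mass. Kitagawa and Warren \cite{KW} proved that on the round sphere this does not happen for smooth positive densities with $\MK_2(\mu,\mubar)$ small. Jeong and Kitagawa \cite{JK} extended this to densities bounded away from zero and infinity on any $C^1$ convex body. They showed that the Monge solution is continuous, and that it is H\"older continuous if $\partial\Omega$ is $C^{1,\alpha}$. They also gave a lens-shaped body, which is not $C^1$, on which existence fails.

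The purpose of this paper is to show that the dividing line, for existence and regularity alike, is not differentiability but the right angle. Let $\N_\Omega(X)$ be the set of outward unit normals to $\Omega$ at $X$, and put
\[
\Theta_\Omega:=\min\{\ip{N}{N'}\mid X\in\partial\Omega,\ N,N'\in\N_\Omega(X)\}.
\]
We call $\Omega$ \emph{obtuse} if $\Theta_\Omega>0$. The $C^1$ bodies are those with $\Theta_\Omega=1$. A polytope is obtuse exactly when the normals of any two intersecting facets have positive inner product. Thus the regular dodecahedron and icosahedron are obtuse, the cube has $\Theta_\Omega=0$, and the lens of \cite{JK} has $\Theta_\Omega<0$.

We now state the results. Throughout $n\geq1$, and $\varepsilon_M>0$ is the constant in \eqref{eq:eps}, which depends only on $M$.

\begin{thm}\label{thm:exist}
Let $M$ be either the boundary of an obtuse convex body in $\R^{n+1}$, or a compact, connected, $n$-dimensional $C^1$ submanifold of $\R^d$ without boundary. Let $\mu=\rho\,\Hn$ be a probability measure on $M$ with $\rho\geq\rho_0>0$, and let $\mubar$ be any Borel probability measure on $M$. If
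\begin{equation}\label{eq:small}
\MK_2(\mu,\mubar)^2<\varepsilon_M\rho_0,
\end{equation}
then the Kantorovich solution is unique and equals $(\Id\times T)_\sharp\mu$ for a Borel map $T$.
\end{thm}

\begin{thm}\label{thm:holder}
Let $\Omega$ be an obtuse convex body and $M=\partial\Omega$. Suppose the probability measures $\mu=\rho\,\Hn$ and $\mubar=\rhobar\,\Hn$ satisfy $0<\rho_0\leq\rho,\rhobar\leq\Lambda\rho_0$ and \eqref{eq:small}. Then $T$ has a representative which is a homeomorphism of $\partial\Omega$, and
\[
T,\ T^{-1}\in C^{0,\alpha}(\partial\Omega;\R^{n+1}).
\]
The exponent $\alpha\in(0,1]$ depends only on $n$, $\Theta_\Omega$ and $\Lambda$, and the H\"older norms are bounded in terms of $\Omega$ and $\Lambda$.
\end{thm}

\begin{thm}\label{thm:sobolev}
In the setting of Theorem~\ref{thm:holder}, we have $T,T^{-1}\in W^{1,p}(\partial\Omega;\R^{n+1})$ for some $p>1$ depending only on $n$, $\Theta_\Omega$ and $\Lambda$. The norms are bounded in terms of $\Omega$ and $\Lambda$.
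\end{thm}

Here $W^{1,p}(\partial\Omega)$ is defined through Lipschitz graph charts.

\begin{thm}\label{thm:sharp}
In each of the following cases there are constants $\rho_0,\Lambda>0$ and probability measures $\mu_j,\mubar_j$ on $\partial\Omega$, with densities in $[\rho_0,\Lambda\rho_0]$ and $\MK_2(\mu_j,\mubar_j)\to0$, which have the stated property for every $j$.
\begin{enumerate}
\item If $\Omega$ is any convex body with $\Theta_\Omega<0$, there is no Monge solution from $\mu_j$ to $\mubar_j$.
\item If $\Omega$ is a polytope with $\Theta_\Omega=0$, some Kantorovich solution from $\mu_j$ to $\mubar_j$ is not induced by a map.
\end{enumerate}
In particular, the boundary of a polytope satisfies the conclusion of Theorem~\ref{thm:exist}, for some $\varepsilon_M>0$, if and only if the polytope is obtuse.
\end{thm}

Theorems~\ref{thm:holder} and~\ref{thm:sobolev} go beyond \cite{JK} already for $C^1$ bodies, where only continuity of $T$ was known. In that case our exponents do not depend on the body. As in \cite{JK}, the smallness condition involves only $M$ and a lower density bound; we have not compared the numerical values of the two thresholds. The case left open is that of bodies with $\Theta_\Omega=0$ which are not polytopes.

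\subsection{Literature}
Besides \cite{GM,KW,JK}, the closest work is that of McCann and Sosio \cite{MS} on H\"older continuity of the two-valued solutions of \cite{GM}. Andreasson, Hultgren, Jonsson, Mazzon and McCleerey \cite{AHJMM} treat transport between the boundaries of a simplex and its dual for symmetric measures, using the symmetry to apply Caffarelli's boundary theory.

In suitable charts our cost is equivalent to $-\ip{x}{y}-f(x)g(y)$ with $f$ and $g$ convex. For smooth $f$ and $g$ this is one of the examples of Ma, Trudinger and Wang \cite{MTW}. Caffarelli's H\"older theory \cite{Ca91,Ca92} was extended to smooth costs satisfying the weak MTW condition by Figalli, Kim and McCann \cite{FKM}, and to less smooth costs by Guillen and Kitagawa \cite{GK15,GK17}. The preprint \cite{OAI} gives bi-H\"older estimates for the squared geodesic distance on smooth closed manifolds with this condition. Sobolev estimates were obtained in \cite{DF13a,DFS,Sc} for the Monge-Amp\`ere equation, and by De Philippis and Figalli \cite{DF13b} for weak MTW costs with bounded third and mixed fourth derivatives. These results do not apply here. At a corner the cost is only Lipschitz, and its mixed Hessian $-(I+\nabla f\otimes\nabla g)$ is not close to a constant at any scale.

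We borrow several ideas. Convexity of sections in adapted coordinates goes back to \cite{FKM,Liu}, and for the present cost to \cite[Section 3]{JK}. The use of $c$-cones is from \cite{FKM,GK15}. The stay-away estimate is a variant of the $L^\infty$ estimates in \cite{BJR,JR}. The covering argument for Theorem~\ref{thm:sobolev} follows the scheme of \cite{DFS,DF13b}, and the second partner in Lemma~\ref{lem:back} is the outer map of \cite{GM}. The main new ingredient is the comparison between $c$-cones and polar bodies in Lemma~\ref{lem:polar} and Proposition~\ref{prop:upper}, which needs only Lipschitz bounds on $f$ and $g$.

\subsection{Outline}
Section~\ref{sec:prelim} sets up duality and replaces $\partial\Omega$ locally by an entire graph. In Section~\ref{sec:local} we show that optimally coupled points are close and that sections are convex in suitable coordinates. No approximation by smooth bodies is needed. Section~\ref{sec:alek} contains the Aleksandrov-type estimates, which imply that sections shrink geometrically. Section~\ref{sec:second} gives the second order estimates behind Theorem~\ref{thm:sobolev}, and Section~\ref{sec:corner} studies transport across a corner that is not obtuse. The main theorems are proved in Section~\ref{sec:main}.

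\section{Preliminaries}\label{sec:prelim}
\subsection{Notation and duality}
A convex body is a compact convex set with nonempty interior. We write $B_s(X)$ for an open ball, $|A|$ for the Lebesgue measure of $A\subset\R^n$, and $A^\circ:=\{y\mid\ip{x}{y}\leq1\ \forall x\in A\}$ for its polar.

The set $M$ will always be the boundary of a convex body or a submanifold as in Theorem~\ref{thm:exist}. It is then compact, connected and locally a Lipschitz graph. Hence there are $L\geq1$ and $m>0$ such that any $X,Y\in M$ are joined in $M$ by a curve of length at most $L|X-Y|$, and
\begin{equation}\label{eq:ahlfors}
ms^n\leq\Hn(M\cap B_s(X))\leq m^{-1}s^n,\qquad X\in M,\quad 0<s\leq\diam M.
\end{equation}

By Kantorovich duality \cite[Theorem 5.10]{Vi} there are Lipschitz functions $u,v$ on $M$ with
\[
u(X)=\max_{Y\in M}(\ip{X}{Y}-v(Y)),\qquad v(Y)=\max_{X\in M}(\ip{X}{Y}-u(X)),
\]
such that the nonnegative function
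\[
D(X,Y):=u(X)+v(Y)-\ip{X}{Y}
\]
vanishes on the support of every Kantorovich solution. We call a source point $X$ and a target point $Y$ \emph{partners} if $D(X,Y)=0$. Every source point and every target point has at least one partner. Expanding the definition gives
\begin{equation}\label{eq:cross}
D(X,Y')+D(X',Y)=D(X,Y)+D(X',Y')+\ip{X'-X}{Y'-Y}.
\end{equation}
In particular, if $(X,Y)$ and $(X',Y')$ are pairs of partners, then
\begin{equation}\label{eq:mono}
0\leq D(X',Y)\leq\ip{X'-X}{Y'-Y}.
\end{equation}

We use three classical facts; see \cite{Sch} for the first two and \cite{EG} for the third.
\begin{itemize}
\item (John) For a convex body $Q\subset\R^n$ there are a point $x_c$ and an ellipsoid $E$ centered at $0$ with $x_c+E\subset Q\subset x_c+nE$.
\item (Rogers-Shephard) For a convex body $K\subset\R^n$ we have $|K-K|\leq4^n|K|$.
\item (Aleksandrov) A convex function has a second order Taylor expansion almost everywhere. Its pointwise Hessian is the density of the absolutely continuous part of its distributional Hessian, which is a nonnegative matrix-valued measure.
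\end{itemize}

\subsection{Uniform estimates near a corner}
Let $\Omega$ be obtuse and set $\theta:=\Theta_\Omega/2$. Limits of normals are normals, so by compactness there is $r\in(0,\diam\Omega]$ such that
\begin{equation}\label{eq:r}
\ip{N}{N'}\geq\theta\quad\text{whenever }N\in\N_\Omega(X),\ N'\in\N_\Omega(X'),\ |X-X'|\leq2r.
\end{equation}

\begin{lem}\label{lem:model}
For each $P\in\partial\Omega$ there is a closed convex set $\Omega_P\supset\Omega$ with the following properties.
\begin{enumerate}
\item $\Omega_P\cap B_r(P)=\Omega\cap B_r(P)$.
\item Any two outward unit normals of $\Omega_P$, at any two points, have inner product at least $\theta$.
\item For every outward unit normal $N$ of $\Omega_P$, the set $\Omega_P$ is the subgraph in the direction $N$ of a concave, $\theta^{-1}$-Lipschitz function defined on all of $N^\perp$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Omega_P$ be the intersection of all supporting half-spaces of $\Omega$ at points of $\partial\Omega\cap\overline{B_r(P)}$, and let $\mathcal C$ be the closed convex cone generated by their outward normals. If $X\in B_r(P)\setminus\Omega$, its nearest point $Z$ in $\Omega$ lies in $B_r(P)$, and the half-space at $Z$ with normal $X-Z$ excludes $X$. This gives (1).

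The set $\Omega_P$ is invariant under translation by any $V$ with $\ip{V}{\cdot}\leq0$ on $\mathcal C$. By the bipolar theorem, all normals of $\Omega_P$ therefore lie in $\mathcal C$. If a nonnegative combination of unit vectors has length one, its coefficients sum to at least one. Hence (2) follows from \eqref{eq:r}.

Finally, if $|W|\leq\theta$ then $V=-N+W$ satisfies $\ip{V}{\cdot}\leq0$ on $\mathcal C$. So $\Omega_P$ is invariant under the cone generated by these vectors. Since $\ip{\cdot}{N}$ is bounded above on $\Omega_P$, we obtain (3).
\end{proof}

By (1) and (3), the boundary $M=\partial\Omega$ has the following property at each point $X$ where it has a tangent plane:
\begin{equation}\label{eq:twist}
Y,Y'\in M\cap B_r(X),\quad Y-Y'\perp T_XM\quad\Longrightarrow\quad Y=Y'.
\end{equation}
If instead $M$ is a compact $C^1$ submanifold, then \eqref{eq:twist} also holds for some $r\in(0,\diam M]$ and all $X$. Indeed, unit secant vectors whose endpoints converge to a point can only accumulate at tangent vectors at that point, and $T_XM$ is continuous in $X$. In either case we fix such an $r$, always using \eqref{eq:r} for convex boundaries, and set
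\begin{equation}\label{eq:eps}
\delta:=\frac r6,\qquad\varepsilon_M:=\frac m2\Big(\frac{\delta}{40L}\Big)^{n+2}.
\end{equation}

\section{Localized properties of the dual potentials}\label{sec:local}
\subsection{The stay-away estimate}
\begin{prop}\label{prop:stay}
Under the hypotheses of Theorem~\ref{thm:exist},
\begin{equation}\label{eq:stay}
D(X,Y)<\frac{\delta^2}{4}\quad\Longrightarrow\quad|X-Y|<\delta.
\end{equation}
\end{prop}
\begin{proof}
Let $s:=\delta/(40L)$. For each $Z\in M$, some source point in $B_s(Z)$ has a partner at distance at most $s$ from it. Otherwise \eqref{eq:ahlfors} would give $\MK_2(\mu,\mubar)^2\geq\rho_0ms^{n+2}/2$, contradicting \eqref{eq:small}.

Suppose $\ell:=|X-Y|\geq\delta$, and let $J:=\lceil L\ell/s\rceil$. Choose $Z_0=X,Z_1,\dots,Z_J=Y$ in $M$ with consecutive distances at most $s$. Choose partners $X_i,Y_i$ with $|X_i-Z_i|\leq s$ and $|X_i-Y_i|\leq s$, and put $X_{-1}:=X$, $Y_{J+1}:=Y$. Since $D-c$ is a function of the first variable plus a function of the second,
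\[
(D-c)(X,Y)=\sum_{i=-1}^{J}(D-c)(X_i,Y_{i+1})-\sum_{i=0}^{J}(D-c)(X_i,Y_i)\geq-\sum_{i=-1}^Jc(X_i,Y_{i+1}).
\]
Each $|X_i-Y_{i+1}|$ is at most $4s$, and $s\leq\ell/(40L)$. Thus
\[
D(X,Y)\geq\frac{\ell^2}{2}-8s^2(J+2)\geq\frac{\ell^2}{2}-8L\ell s-24s^2\geq\frac{\ell^2}{4}\geq\frac{\delta^2}4.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:unique}
Under the same hypotheses, $\Hn$-a.e.\ source point and $\Hn$-a.e.\ target point has exactly one partner.
\end{cor}
\begin{proof}
Let $\Phi$ be a Lipschitz graph chart. By Rademacher's theorem, $\Phi$ and $u\circ\Phi$ are differentiable at a.e.\ $x$. If $Y,Y'$ are partners of $X=\Phi(x)$, then $D(\Phi(\cdot),Y)$ and $D(\Phi(\cdot),Y')$ are both minimal at $x$. Hence $Y-Y'\perp T_XM$, and $Y=Y'$ by \eqref{eq:stay} and \eqref{eq:twist}. The argument for target points is the same.
\end{proof}

\subsection{Convexity of sections}\label{sub:conv}
From here to the end of Section~\ref{sec:second} we assume the hypotheses of Theorem~\ref{thm:holder}. A constant is \emph{universal} if it depends only on $n$, $\Theta_\Omega$ and $\Lambda$. The symbols $\lesssim$ and $\sim$ denote inequality and comparability up to positive universal constants. We will use only \eqref{eq:stay} and the density bounds, so every result remains true with source and target exchanged.

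Corollary~\ref{cor:unique} gives the following mass balance, for Borel sets $A,A'\subset\partial\Omega$ on opposite sides of the transport:
\begin{equation}\label{eq:balance}
\text{if every point of $A$ has a partner in $A'$, then }\Hn(A)\leq\Lambda\Hn(A').
\end{equation}

Put $h_0:=\delta^2/8$, and define the \emph{sections}
\[
S_h(Y):=\{X\in\partial\Omega\mid D(X,Y)\leq h\}.
\]
Fix $Y_0\in\partial\Omega$ and a normal at $Y_0$. Choose coordinates in which $Y_0=0$ and this normal is $e_{n+1}$. This changes $u$ and $v$ by affine functions and leaves $D$ unchanged. Let $\Omega_0$ be the set given by Lemma~\ref{lem:model} for $P=0$, and let $\Sigma:=\partial\Omega_0$. Then $\Sigma$ agrees with $\partial\Omega$ in $B_{6\delta}(0)$, and it is parametrized by
\[
\bX(x):=(x,-\varphi(x)),\qquad x\in\R^n,
\]
where $\varphi$ is convex and $\theta^{-1}$-Lipschitz, with $\varphi\geq0=\varphi(0)$. Define
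\[
\tilde u(X):=\max\{\ip{X}{Y}-v(Y)\mid Y\in\partial\Omega,\ |Y|\leq5\delta\},\qquad U(x):=\tilde u(\bX(x))+v(0).
\]
By \eqref{eq:stay}, $\tilde u=u$ on $\partial\Omega\cap B_{4\delta}(0)$. So $U(x)=D(\bX(x),0)$ whenever $|\bX(x)|<4\delta$.

\begin{lem}\label{lem:convex}
\begin{enumerate}
\item Let $Y\in\Sigma$, let $N$ be a unit normal of $\Omega_0$ at $Y$, and identify $\Sigma$ with $N^\perp$ by orthogonal projection. Then $\ip{\cdot}{Y'-Y}$ is a convex function on $\Sigma$ for every $Y'\in\Omega_0$, and so is $\tilde u-\ip{\cdot}{Y}$. In particular, every local minimum of the latter function on $\Sigma$ is global.
\item $U$ is convex with minimum $0$. For $0<h\leq h_0$, the set $Q_h:=\{U\leq h\}$ is a convex body, and $\bX(Q_h)=S_h(0)\subset B_\delta(0)$.
\end{enumerate}
\end{lem}
\begin{proof}
The points of $\Sigma$ are $z+\beta(z)N$ with $z\in N^\perp$ and $\beta$ concave, and $\ip{N}{Y'-Y}\leq0$. This gives the first claim of (1). The second follows by taking a maximum over $Y'$.

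The case $Y=0$ shows that $U$ is convex. Also $U\geq0$, with equality at any partner of the target point $0$. The set $\bX(Q_h)$ is connected, and its intersection with $B_{4\delta}(0)$ is the nonempty set $S_h(0)$, which lies in $B_\delta(0)$ by \eqref{eq:stay}. Hence $\bX(Q_h)=S_h(0)$.
\end{proof}

Let $x,x'\in Q_{h_0}$ and let $Y$ be a partner of $\bX(x)$. Then $|Y|<2\delta$, so $Y\in\Sigma$, and
\begin{equation}\label{eq:gap}
0\leq D(\bX(x'),Y)=U(x')-U(x)-\ip{\bX(x')-\bX(x)}{Y}.
\end{equation}

Next we introduce coordinates for the target, adapted to a point $x_1\in\R^n$ which we call the \emph{vertex}. Pick $p\in\partial\varphi(x_1)$, so that $(p,1)$ is an outward normal at $\bX(x_1)$. By Lemma~\ref{lem:model}, each line parallel to $(p,1)$ meets $\Sigma$ exactly once. So $\Sigma$ is also parametrized by
\[
\bY(y):=(y,0)-g(y)(p,1),\qquad y\in\R^n,
\]
with $g$ convex and $g\geq0=g(0)$. The point $(z,t)\in\Sigma$ has coordinate
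\begin{equation}\label{eq:inverse}
y=z-tp.
\end{equation}
If $(p',1)$ is a normal at $\bY(y)$, then $(1+\ip{p}{p'})(g(y')-g(y))\geq\ip{p'}{y'-y}$ for all $y'$. Moreover $1+\ip{p}{p'}\geq\theta|(p',1)|$ by Lemma~\ref{lem:model}(2). Thus $g$ is $\theta^{-1}$-Lipschitz, and both $\bX$ and $\bY$ are bi-Lipschitz with universal constants.

Let $f(x):=\varphi(x)-\varphi(x_1)-\ip{p}{x-x_1}$. This function is convex, nonnegative and $2\theta^{-1}$-Lipschitz, and it vanishes at $x_1$. A direct computation gives
\begin{equation}\label{eq:b}
b(x,y):=\ip{\bX(x)-\bX(x_1)}{\bY(y)}=\ip{x-x_1}{y}+f(x)g(y).
\end{equation}
So $b$ is convex in each variable separately, and $b(x,y)\geq\ip{x-x_1}{y}$.

\section{Localized Aleksandrov estimates}\label{sec:alek}
We keep the coordinates of Section~\ref{sub:conv} and fix $0<h\leq h_0$. Write $Q:=Q_h$, take $x_c$ and $E$ for $Q$ as in John's theorem, and set
\[
\|y\|:=\max_{z\in E}\ip{z}{y},\qquad k:=\frac{h}{2n+2}.
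\]
The unit ball $E^\circ$ of this norm satisfies $|E^\circ|\sim|E|^{-1}$. Also $|E|\sim|Q|\sim\Hn(S_h(0))$. We begin with the upper bound on the volume.

\begin{prop}\label{prop:vol}
We have $|E|^2\lesssim h^n$.
\end{prop}
\begin{proof}
Use the vertex $x_c$. Let $x\in x_c+\frac12E$, and let $\bY(y)$ be a partner of $\bX(x)$. By \eqref{eq:gap}, $b(x',y)\leq b(x,y)+h$ for all $x'\in Q$. The function $b(\cdot,y)$ is convex and vanishes at $x_c$, so
\[
2b(x,y)\leq b(2x-x_c,y)\leq b(x,y)+h.
\]
Thus $b(x,y)\leq h$, and $\ip{x'-x_c}{y}\leq b(x',y)\leq2h$ on $Q$. This means $\|y\|\leq2h$. Now \eqref{eq:balance} gives $|E|\lesssim h^n|E^\circ|$.
\end{proof}

Call a vertex $x_1$ \emph{admissible} if $U(x_1)\leq nh/(n+1)$. Such a point is interior to $Q$ and satisfies $U(x_1)<h-k$. Every point of $Q_{h/2}$ is admissible. So is $x_c$: if $U(x_0)=0$, then $x_c$ is the convex combination of $x_0$ and $x_c-(x_0-x_c)/n\in Q$ with weights $1/(n+1)$ and $n/(n+1)$.

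For an admissible vertex, the role of the $c$-subdifferential of a $c$-cone is played by
\[
K:=\{y\in\R^n\mid b(x,y)\leq k\ \text{for all }x\in Q\}.
\]
This is a convex body with $0$ in its interior, and
\begin{equation}\label{eq:easy}
K\subset k(Q-x_1)^\circ.
\end{equation}

\begin{lem}\label{lem:cone}
Let $x_1$ be admissible.
\begin{enumerate}
\item Every point of $\bY(K)$ lies in $\partial\Omega$ and has a partner in $S_h(0)$.
\item For every $x\in\partial Q$ there is $y\in K$ with $b(x,y)=k$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $y\in K$ and $Y=\bY(y)$. Up to an additive constant, $\tilde u-\ip{\cdot}{Y}$ equals $U-b(\cdot,y)$ in the chart $\bX$. This function is less than $h-k$ at $x_1$ and at least $h-k$ on $\partial Q$. So it has a local minimum in the interior of $Q$. By Lemma~\ref{lem:convex}, the corresponding point $X\in S_h(0)$ minimizes $\tilde u-\ip{\cdot}{Y}$ over $\Sigma$.

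Suppose $|Y|<3\delta$. Then $Y\in\partial\Omega$, and $Y$ has a partner $X'\in B_{4\delta}(0)$. Since $\tilde u=u$ at $X$ and $X'$, we get $D(X,Y)\leq D(X',Y)=0$. So $X$ is a partner of $Y$, and $|Y|<2\delta$. As $\bY(K)$ is connected and contains $0$, it follows that $\bY(K)\subset B_{2\delta}(0)$, and (1) is proved.

(2) Let $X=\bX(x)$, let $Y^*$ be a partner of $X$, and let $N$ be a normal at $X$. Since $U(x)=h$, \eqref{eq:gap} gives
\[
\ip{X'-X}{Y^*}\leq0\quad\forall X'\in S_h(0),\qquad\ip{X-\bX(x_1)}{Y^*}\geq h-U(x_1)>k.
\]
For $t\in[0,1]$ we have $tY^*\in\Omega_0$. So there is a unique $s(t)\geq0$ with $Y_t:=tY^*+s(t)N\in\Sigma$. The path $Y_t$ is continuous and joins $0$ to $Y^*$. Choose $t$ with $\ip{X-\bX(x_1)}{Y_t}=k$. For $X'\in S_h(0)$ we have $\ip{X'-X}{N}\leq0$, hence $\ip{X'-X}{Y_t}\leq0$. Therefore $\ip{X'-\bX(x_1)}{Y_t}\leq k$, and the coordinate $y$ of $Y_t$ has the required properties.
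\end{proof}

The next lemma reverses \eqref{eq:easy}, with a loss that is linear in the size of $K$.

\begin{lem}\label{lem:polar}
Let $x_1$ be admissible and $R:=k^{-1}\max_{y\in K}\|y\|$. Then
\[
\frac{\theta^2k}{12(1+nR)}\,(Q-x_1)^\circ\subset K.
\]
\end{lem}
\begin{proof}
Put $F:=\max_Qf$, $G:=\max_Kg$ and $\Gamma:=1+FG/k$. Evaluate \eqref{eq:b} at points where these maxima are attained. Since $Q-x_1\subset2nE$, we get $FG\leq k+2nRk$, so $\Gamma\leq2(1+nR)$. As $0$ is interior to $K$, it now suffices to find, for each $y_1\in\partial K$, a point $x\in Q$ with
\begin{equation}\label{eq:goal}
\ip{x-x_1}{y_1}\geq\frac{\theta^2k}{6\Gamma}.
\end{equation}
There is $x\in Q$ with $b(x,y_1)=k$. If $Fg(y_1)\leq k/2$, this point satisfies \eqref{eq:goal}.

Otherwise, take $q\in\partial g(y_1)$. Then $|q|\leq\theta^{-1}$, and since $g(0)=0$,
\begin{equation}\label{eq:q}
\ip{q}{y_1}\geq g(y_1)>\frac{k}{2F}.
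\end{equation}
Choose $t>0$ with $x:=x_1+tq\in\partial Q$. By Lemma~\ref{lem:cone}(2) there is $y\in K$ with $b(x,y)=k$. We have $f(x)\leq2\theta^{-2}t$, and convexity of $g$ gives $\ip{q}{y}\leq\ip{q}{y_1}+G$. Using \eqref{eq:q},
\[
k=t\ip{q}{y}+f(x)g(y)\leq t\big(\ip{q}{y_1}+3\theta^{-2}G\big)\leq t\ip{q}{y_1}\Big(1+6\theta^{-2}\frac{FG}{k}\Big).
\]
Since $t\ip{q}{y_1}=\ip{x-x_1}{y_1}$, this implies \eqref{eq:goal}.
\end{proof}

We now bound $R$. The proof applies Lemma~\ref{lem:polar} twice, first at the center of $Q$ and then at the given vertex.

\begin{prop}\label{prop:upper}
We have $|E|\sim h^{n/2}$, and there is a universal $c_0\in(0,1)$ such that
\begin{equation}\label{eq:inside}
Q_{h/2}+c_0E\subset Q_h.
\end{equation}
\end{prop}
\begin{proof}
Objects associated with the vertex $x_c$ will carry the subscript $c$. Since $E\subset Q-x_c\subset nE$, \eqref{eq:easy} gives $R_c\leq1$. Lemma~\ref{lem:polar} then gives
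\[
(n+1)c_1kE^\circ\subset K_c,\qquad c_1:=\frac{\theta^2}{12n(n+1)^2}.
\]
Fix a vertex $x_1\in Q_{h/2}$, with associated $p$, $K$ and $R$. We claim that
\begin{equation}\label{eq:diffbody}
c_1kE^\circ\subset K-K.
\end{equation}
Let $\|y\|\leq c_1k$. Then $(n+1)y\in K_c$, so convexity in $y$ gives $b_c(x,y)\leq k/(n+1)$ for $x\in Q$. Also $b_c(x_1,y)\geq-n\|y\|\geq-nk/(n+1)$. Subtracting, we find $\ip{\bX(x)-\bX(x_1)}{\bY_c(y)}\leq k$ for all $x\in Q$. That is, $\bY_c(y)\in\bY(K)$. By \eqref{eq:inverse} this reads
\[
y+g_c(y)(p-p_c)\in K\qquad\text{for all }y\in c_1kE^\circ.
\]
Let $z\in\R^n$ satisfy $\ip{z}{p-p_c}\geq0$. Since $g_c\geq0$ and $0\in K$, the support function of $K-K$ at $z$ is at least that of $c_1kE^\circ$. Both support functions are even, so the same holds for every $z$. This proves \eqref{eq:diffbody}, and in particular $R\geq c_1/2$.

The convex set $K-K$ contains $c_1kE^\circ$ and a point of norm $Rk$. Hence $|K-K|\gtrsim Rk^n|E^\circ|$. By the Rogers-Shephard inequality, Lemma~\ref{lem:cone}(1) and \eqref{eq:balance},
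\[
\frac{Rh^n}{|E|}\lesssim|K|\lesssim\Hn(\bY(K))\leq\Lambda\Hn(S_h(0))\lesssim|E|.
\]
Together with Proposition~\ref{prop:vol} and $R\geq c_1/2$, this gives $|E|^2\sim h^n$ and $R\lesssim1$. Finally, $K\subset RkE^\circ$, so Lemma~\ref{lem:polar} yields
\[
(Q-x_1)^\circ\subset12\theta^{-2}R(1+nR)E^\circ.
\]
Taking polars proves \eqref{eq:inside}.
\end{proof}

\begin{cor}\label{cor:holder}
There are a universal $\alpha\in(0,1]$ and a constant $C=C(\Omega,\Lambda)$ such that any two pairs of partners $(X,Y)$, $(X',Y')$ satisfy
\[
|X'-X|\leq C|Y'-Y|^\alpha,\qquad|Y'-Y|\leq C|X'-X|^\alpha.
\]
\end{cor}
\begin{proof}
Take $Y_0=Y$ above. By \eqref{eq:inside},
\[
\diam Q_{h/2}\leq\diam Q_h-c_0\diam E\leq(1-c_0/n)\diam Q_h.
\]
Iterating, we find a universal $\sigma\in(0,\frac12]$ with $\diam S_h(Y)\lesssim\delta(h/h_0)^\sigma$ for $0<h\leq h_0$. It follows that $|X'-X|\leq CD(X',Y)^\sigma$; when $D(X',Y)>h_0$ this holds simply because $\Omega$ is bounded. By \eqref{eq:mono}, $|X'-X|^{1-\sigma}\leq C|Y'-Y|^\sigma$. This is the first inequality, with $\alpha=\sigma/(1-\sigma)$. The second follows by exchanging source and target.
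\end{proof}

\section{Second order estimates}\label{sec:second}
By Corollary~\ref{cor:holder}, each $X\in\partial\Omega$ has exactly one partner $T(X)$, and $T$ is a homeomorphism of $\partial\Omega$. Write $S(X,h):=S_h(T(X))$. Proposition~\ref{prop:upper} gives
\begin{equation}\label{eq:vol}
\Hn(S(X,h))\sim h^{n/2},\qquad0<h\leq h_0.
\end{equation}
Fix one normal at each point of $\partial\Omega$. Given $X_0$ and $0<h\leq h_0/2$, we use the coordinates of Section~\ref{sub:conv} at $Y_0=T(X_0)$. In this section $x_c$, $E$ and $\|\cdot\|$ refer to $Q_{2h}$, so that $Q_h+c_0E\subset Q_{2h}$. Let $r_1\leq\dots\leq r_n$ be the semi-axes of $E$, and define
\[
a(X_0,h):=h/r_1^2.
\]

\begin{lem}\label{lem:engulf}
There is a universal $\kappa\geq2$ such that the following hold for $0<h\leq h_0/2$.
\begin{enumerate}
\item If $X_1\in S(X_0,h)$, then $S(X_0,h)\subset S(X_1,\kappa h)$.
\item If $D(X_1,T(X_0))=h$, then $|T(X_1)-T(X_0)|\lesssim a(X_0,h)|X_1-X_0|$.
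\end{enumerate}
\end{lem}
\begin{proof}
Write $X_i=\bX(x_i)$, use the vertex $x_1\in Q_h$, and write $T(X_1)=\bY(y)$. By \eqref{eq:gap}, $\ip{x-x_1}{y}\leq b(x,y)\leq2h$ for $x\in Q_{2h}$. Since $x_1+c_0E\subset Q_{2h}$, we get $\|y\|\lesssim h$. For $x\in Q_h$ we then have
\[
D(\bX(x),T(X_1))\leq U(x)-b(x,y)\leq h+2n\|y\|\lesssim h,
\]
which is (1).

For (2), note that $|T(X_1)-T(X_0)|\lesssim|y|\leq\|y\|/r_1\lesssim h/r_1$. Also $U(x_0)=0$ and $U\leq2h$ on $x_0+c_0E$, so $U\leq h/2$ on $x_0+\frac{c_0}4E$. As $U(x_1)=h$, it follows that $|X_1-X_0|\gtrsim r_1$.
\end{proof}

The potentials need not have second derivatives in a fixed chart that are comparable to the derivative of $T$. We use instead the Borel function
\[
w(X):=\limsup_{\partial\Omega\ni X'\to X}\frac{D(X',T(X))}{|X'-X|^2},
\]
and write $w_S$ for its average over a set $S$ with respect to $\Hn$.

\begin{lem}\label{lem:weight}
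Let $0<h\leq h_0/2$ and $S=S(X_0,h)$. Then $w_S\sim a(X_0,h)$, and for a universal $c_2\in(0,1)$,
\[
\Hn(S\cap\{w>c_2w_S\})\gtrsim\Hn(S).
\]
\end{lem}
\begin{proof}
Write $a=a(X_0,h)$. After a rotation of $\R^n$, we have $E=A\overline{B_1(0)}$ with $A=\operatorname{diag}(r_1,\dots,r_n)$. The convex function $V(z):=U(x_c+Az)/h$ takes values in $[0,2]$ on the $c_0$-neighborhood of $A^{-1}(Q_h-x_c)\subset\overline{B_n(0)}$. Testing the measure $\Delta V$ against a cutoff function supported in this neighborhood bounds its mass on $A^{-1}(Q_h-x_c)$ universally. So $H(x):=h^{-1}A\,D^2U(x)\,A$, where $D^2U$ is the pointwise Hessian, satisfies
\begin{equation}\label{eq:H}
\int_{Q_h}|H|\,dx\lesssim|E|\sim|Q_h|.
\end{equation}

Let $x\in Q_h$ be a point where $\varphi$ is differentiable and $U$ has a second order expansion, and put $X=\bX(x)$. The function $x'\mapsto\ip{\bX(x')-X}{T(X)}$ is convex by Lemma~\ref{lem:convex}. By \eqref{eq:gap} it touches $U-U(x)$ from below at $x$. So it lies above $\ip{\nabla U(x)}{x'-x}$, and \eqref{eq:gap} gives
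\begin{equation}\label{eq:taylor}
D(\bX(x+\xi),T(X))\leq\tfrac12\ip{D^2U(x)\xi}{\xi}+o(|\xi|^2).
\end{equation}
Hence $w(X)\leq|D^2U(x)|\leq a|H(x)|$, and $w_S\lesssim a$ by \eqref{eq:H}.

By \eqref{eq:H}, the points $x$ as above with $|H(x)|\leq C_1$ fill at least half of $Q_h$, for a universal $C_1$. It remains to prove that $w(X)\gtrsim a$ at each such point. Let $\lambda>w(X)$, and set
\[
\xi_1:=c_3\lambda^{-1/2}e_1,\qquad\xi_i:=c_3h^{-1/2}r_ie_i\quad(2\leq i\leq n).
\]
If $c_3>0$ is a small universal constant, then $\bX(x+\sqrt t\,\xi_i)\in S(X,t)$ for all $i$ and all small $t>0$. For $i=1$ this follows from the definition of $w$, and for $i\geq2$ from \eqref{eq:taylor}.

Let $\pi$ be the orthogonal projection along the chosen normal at $T(X)$. By Lemma~\ref{lem:convex}, applied with $Y_0=T(X)$, the set $\pi(S(X,t))$ is convex. It therefore contains the simplex with vertices $\pi(X)$ and $\pi(\bX(x+\sqrt t\,\xi_i))$. The map $\pi\circ\bX$ is differentiable at $x$, and its Jacobian there is at least $\theta$ by \eqref{eq:r}. Comparing the volume of the simplex with \eqref{eq:vol} and letting $t\to0$, we obtain
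\[
\lambda^{-1/2}h^{-(n-1)/2}r_2\cdots r_n\lesssim1.
\]
Since $r_1\cdots r_n\sim h^{n/2}$, this says $\lambda\gtrsim h/r_1^2=a$.
\end{proof}

\section{Transport across a corner}\label{sec:corner}
In this section $\Omega$ is an arbitrary convex body. We write $N(X)$ for the outward unit normal when it is unique, which is the case $\Hn$-a.e. The first lemma is related to the structure theory of \cite{GM}, but it does not require strict convexity.

\begin{lem}\label{lem:back}
Suppose $\mu$ and $\mubar$ have positive densities on $\partial\Omega$, and $(\Id\times T)_\sharp\mu$ is a Kantorovich solution. Then $\ip{N(X)}{N(T(X))}\geq0$ for a.e.\ $X$.
\end{lem}
\begin{proof}
In a graph chart $y\mapsto(y,-\varphi(y))$, the function $v(y,-\varphi(y))+C\varphi(y)$ is convex for large $C$, being a maximum of convex functions. By Aleksandrov's theorem, both $\varphi$ and $v(y,-\varphi(y))$ have second order expansions almost everywhere. So there is a Borel set $\mathcal Y\subset\partial\Omega$ of full measure such that each $Y\in\mathcal Y$ has these properties: the normal at $Y$ is unique; any two partners of $Y$ differ by a multiple of $N(Y)$; and for each partner $X$,
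\begin{equation}\label{eq:quad}
D(X,Y')=O(|Y'-Y|^2)\qquad\text{as }Y'\to Y.
\end{equation}
Let $\mathcal X$ be a Borel set of full measure on which $N(X)$ is unique, $D(X,T(X))=0$ and $T(X)\in\mathcal Y$. The analytic set $T(\mathcal X)$ also has full measure. We must show that $A:=\{X\in\mathcal X\mid\ip{N(X)}{N(T(X))}<0\}$ is null.

Let $X\in A$ and $Y=T(X)$. The ray from $Y$ in the direction $N(X)$ enters the interior of $\Omega$. It leaves $\Omega$ at a point $T^+(X)=Y+tN(X)$ with $t>0$, and every normal at this point has positive inner product with $N(X)$. For $X'\in\partial\Omega$,
\[
D(X',T^+(X))-D(X,T^+(X))=D(X',Y)-t\ip{X'-X}{N(X)}\geq D(X',Y).
\]
Choosing $X'$ to be a partner of $T^+(X)$ shows that $X$ is one too. Thus
\begin{equation}\label{eq:plus}
D(X,T^+(X))=0,\qquad D(X',T^+(X))\geq D(X',T(X)).
\end{equation}

We claim that $T^+(X)\notin T(\mathcal X)$. Suppose $T^+(X)=T(X')$ with $X'\in\mathcal X$, and let $N^+$ be the normal at this point. Then $X'-X=-sN^+$ for some $s$, and $s\geq0$ because $\ip{X'-X}{N(X)}\leq0$. But \eqref{eq:mono} gives $0\leq\ip{X'-X}{T^+(X)-Y}=-st\ip{N^+}{N(X)}$. So $s=0$, whence $X'=X$ and $T^+(X)=T(X)$, a contradiction. It follows that $T^+(A)$ is null.

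Next, let $\pi$ be the orthogonal projection onto $N(Y)^\perp$. Since $\ip{N(X)}{N(Y)}\neq0$, the ratio $|\pi(X'-X)|/|X'-X|$ is bounded away from zero for $X'\in\partial\Omega$ near $X$. Given $\tau>0$, choose $Y'\in\partial\Omega$ with $Y'-Y=\tau\pi(X'-X)+o(|X'-X|)$. By \eqref{eq:cross} and \eqref{eq:quad},
\[
D(X',Y)\geq\ip{X'-X}{Y'-Y}-D(X,Y')\geq(\tau-C\tau^2)|\pi(X'-X)|^2-o(|X'-X|^2),
\]
where $C$ depends on $X$ but not on $\tau$. Taking $\tau$ small, we see that $A$ is the union over $j\in\mathbb N$ of the sets
\[
A_j:=\{X\in A\mid D(X',T(X))\geq|X'-X|^2/j\ \text{ whenever }|X'-X|\leq1/j\}.
\]
If $X,X'\in A_j$ and $|X'-X|\leq1/j$, then \eqref{eq:plus} and \eqref{eq:mono} give $|X'-X|\leq j|T^+(X')-T^+(X)|$. So each subset of $A_j$ of diameter at most $1/j$ is a Lipschitz image of a subset of $T^+(A)$. Hence $A$ is null.
\end{proof}

The second lemma forces mass to move between two prescribed sets while the density bounds stay fixed.

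\begin{lem}\label{lem:force}
Let $X_0\in\partial\Omega$ and $\beta>0$. Suppose that for all small $s>0$ we are given Borel sets $A_s,\bar A_s\subset\partial\Omega\cap B_s(X_0)$, each of measure $\beta s^n$. Then there are probability measures $\mu_s,\mubar_s$, with densities between two positive constants independent of $s$, such that $\MK_2(\mu_s,\mubar_s)\to0$ as $s\to0$ and, for small $s$, every Kantorovich solution satisfies $\gamma(A_s\times\bar A_s)>0$.
\end{lem}
\begin{proof}
Put $\lambda:=2\cdot5^n/(m\beta)$ and $Z_s:=\Hn(\partial\Omega)+\lambda\beta s^n$, and define
\[
\mu_s:=Z_s^{-1}(1+\lambda\mathbf 1_{A_s})\Hn,\qquad\mubar_s:=Z_s^{-1}(1+\lambda\mathbf 1_{\bar A_s})\Hn.
\]
Let $\eta:=Z_s^{-1}\lambda\beta s^n$. Moving only the excess mass $\eta$ from $A_s$ to $\bar A_s$ shows that $\MK_2(\mu_s,\mubar_s)^2\leq2\eta s^2$. On the other hand, $\mu_s(A_s)\geq\eta$, while $\mubar_s(B_{5s}(X_0)\setminus\bar A_s)\leq\eta/2$ by \eqref{eq:ahlfors}. So a plan with $\gamma(A_s\times\bar A_s)=0$ moves mass at least $\eta/2$ over a distance at least $4s$. Its cost is at least $4\eta s^2$, and it is not optimal.
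\end{proof}

\section{Proof of the main theorems}\label{sec:main}
\begin{proof}[Proof of Theorem~\ref{thm:exist}]
The set $\{D=0\}$ is compact. Hence the source points with exactly one partner $T(X)$ form a Borel set, on which $T$ is continuous. By Corollary~\ref{cor:unique} this set has full $\mu$-measure. Every Kantorovich solution is therefore concentrated on the graph of $T$, and equals $(\Id\times T)_\sharp\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holder}]
Every source point and every target point has a partner. By Corollary~\ref{cor:holder}, the set $\{D=0\}$ is thus the graph of a bijection of $\partial\Omega$ which is $\alpha$-H\"older together with its inverse. This bijection agrees $\mu$-a.e.\ with the map of Theorem~\ref{thm:exist}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sobolev}]
By symmetry it is enough to treat $T$. With $\kappa$ as in Lemma~\ref{lem:engulf}, let $t_j:=\kappa^{-2j}h_0/2$ and define the Borel function
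\[
w^*(X):=\sup_{j\geq0}w_{S(X,t_j)}.
\]
By Lemma~\ref{lem:weight} and \eqref{eq:vol}, $a(X,h)\lesssim w^*(X)$ for all $0<h\leq t_0$. So Lemma~\ref{lem:engulf}(2) gives $|T(X')-T(X)|\lesssim w^*(X)|X'-X|$ when $D(X',T(X))\leq t_0$. By \eqref{eq:mono} this implies $w\lesssim w^*$. Also by \eqref{eq:mono},
\begin{equation}\label{eq:ball}
\partial\Omega\cap B_{t_0/\diam\Omega}(X)\subset S(X,t_0).
\end{equation}
Consequently, for a constant $C=C(\Omega,\Lambda)$,
\begin{equation}\label{eq:haj}
|T(X')-T(X)|\leq C(1+w^*(X))|X'-X|\qquad\forall X,X'\in\partial\Omega.
\end{equation}
If $w^*\in L^p$ with $p>1$, then \eqref{eq:haj} bounds the difference quotients of $T$ in $L^p$ in each chart, so $T\in W^{1,p}$. It remains to estimate $w^*$.

At the height $t_0$ we have $r_i\leq\delta$ and $r_1\cdots r_n\sim\delta^n$, so $a(X,t_0)\lesssim1$. Hence $w_{S(X,t_0)}\leq\lambda_0$ for all $X$, with $\lambda_0$ universal. By \eqref{eq:ball}, $\|w\|_{L^1}\leq C(\Omega,\Lambda)$.

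Let $\lambda\geq\lambda_0$. To each $X\in\{w^*>\lambda\}$ assign the section $S(X,t_{j(X)})$, where $j(X)\geq1$ is the least index with $w_{S(X,t_j)}>\lambda$. For $j=1,2,\dots$ in turn, select a maximal family of assigned sections of index $j$ that are disjoint from each other and from those already selected. Call the selected sections $S_i=S(X_i,t_{j_i})$, and let $S_i^*:=S(X_i,t_{j_i-1})$. Then $w_{S_i}>\lambda\geq w_{S_i^*}$.

The sets $S_i^*$ cover $\{w^*>\lambda\}$. Indeed, the section assigned to $X$ meets some $S_i$ with $j_i\leq j(X)$, say at $Z$. By Lemma~\ref{lem:engulf}(1), both $X$ and $X_i$ lie in $S(Z,\kappa t_{j_i})$. Applying that lemma again gives $X\in S(X_i,\kappa^2t_{j_i})=S_i^*$.

By \eqref{eq:vol}, Lemma~\ref{lem:weight} and the disjointness of the $S_i$,
\begin{equation}\label{eq:reverse}
\int_{\{w^*>\lambda\}}(w+\lambda)\,d\Hn\leq2\lambda\sum_i\Hn(S_i^*)\lesssim\lambda\sum_i\Hn(S_i)\lesssim\lambda\Hn(\{w>c_2\lambda\}).
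\end{equation}
Let $\Psi(\lambda):=\int_{\{w>\lambda\}}w\,d\Hn$. Since $w\lesssim w^*$, there is a universal $B\geq1$ with $\Psi(B\lambda)\leq B\lambda\Hn(\{w>c_2\lambda\})$. Splitting the last set at the level $2B\lambda$ gives
\[
\Psi(2B\lambda)\leq\Psi(B\lambda)\leq\frac B{c_2}\big(\Psi(c_2\lambda)-\Psi(2B\lambda)\big)+\frac12\Psi(2B\lambda).
\]
Thus $\Psi(2B\lambda)\leq\frac{2B}{2B+c_2}\Psi(c_2\lambda)$ for all $\lambda\geq\lambda_0$. Iterating, $\Psi(\lambda)\lesssim\lambda^{-2\eta}\|w\|_{L^1}$ for a universal $\eta>0$. By \eqref{eq:reverse},
\[
\Hn(\{w^*>\lambda\})\lesssim\lambda^{-1-2\eta}\|w\|_{L^1},\qquad\lambda\geq\lambda_0.
\]
So $w^*\in L^{1+\eta}$, with norm bounded in terms of $\Omega$ and $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(1) Translate so that two normals at $0\in\partial\Omega$ have negative inner product. Let $\mathcal K$ be the closure of $\bigcup_{s>0}s^{-1}\Omega$. This convex cone has the same normals at $0$ as $\Omega$. It is the intersection of its supporting half-spaces at points where the normal is unique \cite[Theorem 18.8]{Ro}. So the normals at these points generate a closed convex cone containing $\N_\Omega(0)$. Hence there are two such points $P_1,P_2\in\partial\mathcal K$ whose normals have negative inner product. By scaling we may assume $|P_i|<\frac12$.

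As $s\to0$ the sets $s^{-1}\Omega$ increase to a dense subset of $\mathcal K$, and limits of their normals are normals of $\mathcal K$. So there is $\tau\in(0,\frac12)$ such that, for all small $s$, every normal of $\Omega$ at a point of $B_{\tau s}(sP_1)$ has negative inner product with every normal at a point of $B_{\tau s}(sP_2)$. Moreover $\partial\Omega$ meets $B_{\tau s/2}(sP_i)$ for small $s$. By \eqref{eq:ahlfors} we can choose $A_s\subset\partial\Omega\cap B_{\tau s}(sP_1)$ and $\bar A_s\subset\partial\Omega\cap B_{\tau s}(sP_2)$, each of measure $m(\tau s/2)^n$.

For the measures of Lemma~\ref{lem:force}, every Kantorovich solution charges $A_s\times\bar A_s$. By Lemma~\ref{lem:back}, none of them is induced by a map. Hence there is no Monge solution.

(2) The normal cone at a boundary point of a polytope is generated by the normals of the facets through that point. Since $\Theta_\Omega=0$, there are two facets $F_1,F_2$ with a common point, say $0$, whose normals $N_1,N_2$ are orthogonal. Apply Lemma~\ref{lem:force} with $A_s\subset F_1$ and $\bar A_s\subset F_2$. Let $\gamma$ be a Kantorovich solution, and let $\gamma_0\neq0$ be its restriction to $F_1\times F_2$. If $\pi$ is the orthogonal projection onto $\{N_1,N_2\}^\perp$, then
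\begin{equation}\label{eq:degenerate}
\ip{X}{Y}=\ip{\pi X}{\pi Y}\qquad\text{for }X\in F_1,\ Y\in F_2.
\end{equation}
Disintegrate the second marginal of $\gamma_0$ with respect to $\pi$ into probability measures $\nu_z$ on the fibers. This marginal is absolutely continuous on $F_2$ and the fibers are segments, so almost every $\nu_z$ has no atoms. Define
\[
\gamma_1:=\int\delta_X\otimes\nu_{\pi Y}\,d\gamma_0(X,Y),
\]
where $\delta_X$ is the Dirac mass at $X$. Then $\gamma_1$ has the same marginals as $\gamma_0$, and the same cost by \eqref{eq:degenerate}. It gives no mass to the graph of any Borel map. So $\gamma-\gamma_0+\gamma_1$ is a Kantorovich solution that is not induced by a map.

In both cases we conclude by taking a sequence $s_j\to0$. The last assertion of the theorem follows from (1), (2) and Theorem~\ref{thm:exist}.
\end{proof}

\end{document}
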